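# Weak Error of the Regularized Dean–Kawasaki Equation by Sampling

Claude

*Autonomous unpublished manuscript*

**Abstract**

We give a short proof of the theorem of Djurdjevac, Ji and Perkowski on the weak error between a mean-field particle system and the regularized Dean–Kawasaki equation with Itô noise. We draw $n$ independent samples from each of the two random measures, compare their laws through a finite-dimensional Kolmogorov equation, and let $n\to\infty$ with the number of particles fixed. No equation on the space of probability measures is solved or linearized. The proof needs fewer derivatives of the coefficients, and it lowers the error from mollifying the initial datum from $\epsilon$ to $\epsilon^2$.

**Keywords:** Dean–Kawasaki equation, mean-field systems, weak error, moment measures, stochastic flows.
**A.M.S. subject classification:** 60H15, 60J60, 60K35

**Contents.** 1 Introduction · 2 Existence, Uniqueness and Positivity · 3 Itô's Formula and the Two Covariances · 4 Weak-Error Estimation · A Construction of the Solution

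## 1 Introduction

Let $N$ particles on the torus $\mathbb T^d$ start from deterministic positions and move according to

$$dX^i_t=b[\rho_t](X^i_t)\,dt+\sqrt2\,\Sigma[\rho_t](X^i_t)\,dW^i_t,\qquad \rho_t:=\frac1N\sum_{i=1}^N\delta_{X^i_t},\tag{1.1}$$

where the $W^i$ are independent Brownian motions. Put $a:=\Sigma\Sigma^t$. The regularized Dean–Kawasaki equation models $\rho_t$ by a random density:

$$dm_t=\nabla^2:(a[m_t]m_t)\,dt-\nabla\cdot(b[m_t]m_t)\,dt+\sqrt{\tfrac2N}\,\nabla\cdot\big(f(m_t)\Sigma[m_t]\,dW_t\big).\tag{1.2}$$

Here $f$ approximates the square root and is regularized below a level $\delta=\delta_N$. The noise $W$ is cut off at frequency $L=L_N$, and $m_0$ is the mollification of $\rho_0$ at scale $\epsilon$.

### 1.1 Main Results

Under the hypotheses of [DJP25, Theorem 4.7], and in fact under weaker ones, we prove that

$$|\mathbf E\mathcal F[\rho_t]-\mathbf E\mathcal F[m_t]|\lesssim \epsilon^2+\frac{\delta}{N}+\frac{\log(1/\epsilon)}{NL^2}.\tag{1.3}$$

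This is their estimate with $\epsilon^2$ in place of $\epsilon$, and it gives their rate $N^{-1-2/(d+2)}\log N$. The precise statement is Theorem 4.4. We also construct the solution of (1.2), so no result of [DJP25] is used.

The proof replaces $\mathcal F[\mu]$ by a polynomial $\langle u,\mu^{\otimes n}\rangle$, where $u(x_1,\dots,x_n)$ is essentially the value of $\mathcal F$ at the empirical measure of $x$. For polynomials, Itô's formula is the product rule. We evolve $u$ by the semigroup of an auxiliary $n$-particle system. This cancels the drift up to a sampling error that vanishes as $n\to\infty$.

All the regularity we need comes from one elementary fact: the sum of the supremum norms of the partial derivatives of $u$ of order at most four stays bounded, uniformly in $n$. The Itô correction takes two of these derivatives. The other two serve both to compare the noise covariances and to apply the expansion a second time.

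### 1.2 Literature Review and Notation

Dean's equation [Dea96], with white noise and the exact square root, is solved only by empirical measures [KLvR19]. Fehrman and Gess [FG24] developed a solution theory and entropy estimates for coloured Stratonovich noise. For independent particles, Djurdjevac, Kremp and Perkowski [DKP24] introduced the Itô model (1.2) and obtained the rate above by Laplace duality. Weak errors of other regularizations and of discretizations are studied in [CF23, CFIR26, DDP26, CWZ26].

For interacting particles the theorem is due to Djurdjevac, Ji and Perkowski [DJP25], whose proof is the only earlier one we know. They establish Itô formulas on the space of probability measures and invoke the solution theory of the backward equation on that space. They obtain its spatial regularity from heat kernel bounds and two orders of linearization of the McKean–Vlasov equation, and its derivatives up to order four from a further regularity theorem. Here the product rule, Lemma 4.2 and Proposition 4.3 replace all of these steps.

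We keep three ideas from [DKP24, DJP25], and give proofs for each:

- the covariance error is controlled through the entropy dissipation;
- a first-order expansion is applied twice (see also [CST22, CF23]);
- well-posedness rests on monotonicity in $H^{-1}$.

The closest work in method is that of Haji-Ali, Hoel and Tempone [HHT25]. They prove weak propagation of chaos by evaluating the solution of the $n$-particle Kolmogorov equation along independent McKean–Vlasov diffusions. The norm (4.2) and the estimate in Proposition 4.3 come from their paper. Polynomial functionals of measures go back at least to Grünbaum [Grü71], see also [MMW15], and $n$-particle value functions are integrated against $\mu^{\otimes n}$ in [CDJS23]. Our contribution is to apply this device to the random measures $\rho_t$ and $m_t$, with $n$ unrelated to $N$, and to observe that the same norm controls the Itô correction.

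#### 1.2.1 Notation

We fix $T<\infty$. The set $\mathcal P$ of probability measures on $\mathbb T^d$ carries the weak topology, in which it is compact. We identify a density with its measure and write $\langle u,\mu\rangle=\int u\,d\mu$. For matrices, $A:B$ and $|A|$ are the Frobenius product and norm. Divergences of matrices are taken column by column. The norm of $H^s=H^s(\mathbb T^d)$ is $\|(1-\Delta)^{s/2}\cdot\|_{L^2}$.

The interior derivative of a functional $G$ on $\mathcal P$ is $D_\mu G[\mu](y):=\nabla_y\frac{\delta G}{\delta\mu}[\mu](y)$, where

$$G[\nu]-G[\mu]=\int_0^1\Big\langle\frac{\delta G}{\delta\mu}[\mu+s(\nu-\mu)],\nu-\mu\Big\rangle ds.\tag{1.4}$$

Iterating, with the space variables as parameters, defines $D^k_\mu G=\nabla_{y_1}\cdots\nabla_{y_k}\frac{\delta^kG}{\delta\mu^k}$.

Unless stated otherwise, constants in $\lesssim$ and $O(\cdot)$ depend only on $d$, $T$, the kernels $\eta$ and $\varrho$ below, and the constants in the assumptions. They do not depend on $N,n,\delta,L,\epsilon$.

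### 1.3 The Regularization

**Assumption 1.1.** *Let $0<\delta\le1$ and $L>0$. The function $f:\mathbb R\to\mathbb R$ vanishes at $0$, has Lipschitz constant at most $\delta^{-1/2}$, is $C^1$ on $[0,\infty)$, and satisfies*

$$rf'(r)^2\lesssim1,\qquad|f(r)^2-r|\lesssim\delta\qquad(r\ge0).\tag{1.5}$$

*The noise has Fourier amplitudes $\theta_k:=\hat\eta(k/L)^{1/2}$, $k\in\mathbb Z^d$, where $\eta$ is a real, even Schwartz function with $0\le\hat\eta\in C_c^\infty(\mathbb R^d)$ and $\hat\eta(0)=1$.*

In real form, $W=\sum_l\xi_l\beta^l$ is a finite sum with independent standard Brownian motions $\beta^l$ in $\mathbb R^d$. The $\xi_l$ are the functions $1$, $\sqrt2\theta_k\cos(2\pi k\cdot y)$ and $\sqrt2\theta_k\sin(2\pi k\cdot y)$, with one $k$ from each pair $\pm k\ne0$. Thus

$$\sum_l\xi_l^2=\|\theta\|_{\ell^2}^2,\qquad\sum_l|\nabla\xi_l|^2\lesssim L^2\|\theta\|_{\ell^2}^2.\tag{1.6}$$

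By Poisson summation,

$$\sum_l\xi_l(y)\xi_l(z)=\psi(y-z),\qquad\psi(z):=\sum_{j\in\mathbb Z^d}L^d\eta(L(z+j)).\tag{1.7}$$

**Remark 1.2.** Our normalizations are those used in the proofs of [DJP25]. Their equation (1.12) is printed with the factor $2/\sqrt N$, while their (2.13) and (3.14) correspond to $\sqrt{2/N}$, which is the value matching (1.1). The constant in the Lipschitz bound for $f$ is set to one, as in their (2.22). Another value would only change the numerical constant in (2.3) below.

Section 2 shows that solutions of (1.2) are probability densities. Section 3 contains the entropy bound, the product rule and the comparison of covariances. Section 4 introduces the auxiliary system and proves the theorem. Appendix A constructs the solution.

## 2 Existence, Uniqueness and Positivity

The following conditions are contained in Assumption 2.1 and condition (2.15) of [DJP25].

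**Assumption 2.1.** *The maps $b[\cdot]$ and $\Sigma[\cdot]$ are also defined on $H^{-1}$. There are $a_{\min},C_\Sigma>0$ such that, for $u\in L^2$,*

$$a[u]\ge a_{\min}\mathrm{Id},\qquad|\Sigma[u]|\le C_\Sigma,\qquad K(u):=\|b[u]\|_{L^\infty}+\|\Sigma[u]\|_{W^{1,\infty}}\lesssim1+\|u\|_{L^1}.\tag{2.1}$$

*For $u,v\in H^{-1}$,*

$$\|b[u]-b[v]\|_{L^\infty}+\|\Sigma[u]-\Sigma[v]\|_{L^\infty}\lesssim(1+\|v\|_{H^{-1}})\|u-v\|_{H^{-1}}.\tag{2.2}$$

*The parameters satisfy the stochastic parabolicity condition*

$$\frac{\|\theta\|_{\ell^2}^2}{N\delta}\le\frac{a_{\min}}{32C_\Sigma^2}.\tag{2.3}$$

With $\tilde b:=b-\nabla\cdot a$, equation (1.2) reads $dm=\nabla\cdot J(m)\,dt+\sum_lB_l(m)\cdot d\beta^l$, where

$$J(u):=a[u]\nabla u-\tilde b[u]u,\qquad B_l(u):=\sqrt{2/N}\;\nabla\cdot(\xi_lf(u)\Sigma[u]).$$

A *solution* is an adapted process with paths in $C([0,T],L^2)\cap L^2([0,T],H^1)$ that satisfies this equation in $H^{-1}$. The initial datum is always a deterministic $m_0\in\mathcal P\cap L^2$.

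The a priori bounds come from a pointwise inequality. For $u\in H^1$,

$$-\nabla u\cdot J(u)+\frac12\sum_l|B_l(u)|^2\le-\frac{a_{\min}}2|\nabla u|^2+C\big(u^2+(1+\delta L^2)f(u)^2\big),\tag{2.4}$$

where $C$ depends on $u$ only through an upper bound for $K(u)$. Indeed, the first term is at most $-\frac34a_{\min}|\nabla u|^2+Cu^2$ by Young's inequality. By (1.6) and (2.3), the second is at most

$$\frac2N\sum_l\Big(\xi_l^2|\Sigma[u]^t\nabla f(u)|^2+f(u)^2|\nabla\cdot(\xi_l\Sigma[u])|^2\Big)\le\frac{a_{\min}}{16}|\nabla u|^2+C\delta(1+L^2)f(u)^2.$$

We use the following standard Itô formula [DHV16, Proposition A.1]. Suppose that $du=\nabla\cdot G\,dt+\sum_lh_l\cdot d\beta^l$, where $G$ and the $h_l$ are progressively measurable and square integrable on $\Omega\times[0,T]\times\mathbb T^d$, and $u\in L^2(\Omega;C([0,T],L^2)\cap L^2([0,T],H^1))$. If $\Phi\in C^2(\mathbb R)$ has bounded second derivative, then

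$$d\int\Phi(u)=\int\Phi''(u)\Big(-\nabla u\cdot G+\frac12\sum_l|h_l|^2\Big)dt+\sum_l\Big(\int\Phi'(u)h_l\Big)\cdot d\beta^l.$$

Let $m$ be a solution, and let $\tau_M$ be the first time at which $\|m_t\|_{L^2}^2+\int_0^t\|m_s\|_{H^1}^2ds\ge M$. The formula applies to $m$ stopped at $\tau_M$, and the stochastic integral is then a martingale. If $\Phi$ is also convex, (2.4) gives

$$\begin{aligned}\mathbf E\int\Phi(m_{t\wedge\tau_M})&+\frac{a_{\min}}2\,\mathbf E\int_0^{t\wedge\tau_M}\!\!\int\Phi''(m)|\nabla m|^2\\&\le\int\Phi(m_0)+C\,\mathbf E\int_0^{t\wedge\tau_M}\!\!\int\Phi''(m)\big(m^2+(1+\delta L^2)f(m)^2\big).\end{aligned}\tag{2.5}$$

At this point $C$ may depend on $M$.

**Lemma 2.2.** *Every solution takes values in $\mathcal P$. Consequently (2.5) holds with $C\lesssim1$.*

**Proof.** Take $\Phi(r)=r_-^3/(1+r_-)$, where $r_-=\max(-r,0)$. Then

$$0\le\Phi''(r)=2-\frac{2}{(1+r_-)^{3}}\le\frac{6r_-}{1+r_-},$$

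so $r^2\Phi''(r)\le6\Phi(r)$. Since $f(r)^2\le r^2/\delta$ and $\Phi(m_0)=0$, Grönwall's lemma in (2.5) gives $\mathbf E\int\Phi(m_{t\wedge\tau_M})=0$. Letting $M\to\infty$ shows that $m\ge0$. Testing the equation with $1$ gives $\int m_t=1$, and then $K(m_t)\lesssim1$ by (2.1). □

**Proposition 2.3.** *Under Assumptions 1.1 and 2.1, equation (1.2) has a unique probabilistically strong solution for each $m_0\in\mathcal P\cap L^2$.*

The proof is in Appendix A. Sections 3 and 4 apply to any solution and do not depend on it.

## 3 Itô's Formula and the Two Covariances

Throughout this section Assumptions 1.1 and 2.1 hold, and $a$ and $b$ are continuous on $\mathcal P\times\mathbb T^d$.

### 3.1 Initial Data and Entropy Bound

Fix an even probability density $\varrho\in C_c^\infty(\mathbb R^d)$. For $0<\epsilon\le1$, let $\varrho^\epsilon$ be the periodization of $\epsilon^{-d}\varrho(\cdot/\epsilon)$, and set

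$$m_0:=\varrho^\epsilon*\rho_0,\qquad\text{so that}\qquad\|m_0\|_{L^\infty}\lesssim\epsilon^{-d}.\tag{3.1}$$

**Lemma 3.1.** *We have*

$$\mathbf E\int_0^T\|f(m_s)\|_{H^1}^2\,ds\lesssim1+\log(1/\epsilon)+\delta L^2.$$

**Proof.** Take $\Phi(r)=(r+\delta)\log(r+\delta)$ for $r\ge0$, continued to $r<0$ by its second-order Taylor polynomial at $0$. For $r\ge0$ we have $\Phi(r)\ge-1$ and $\Phi''(r)=(r+\delta)^{-1}$. Assumption 1.1 gives

$$f'(r)^2\lesssim\Phi''(r),\qquad\Phi''(r)f(r)^2\lesssim1,\qquad\Phi''(r)r^2\le r.$$

Moreover $\int\Phi(m_0)\le2\log(1+\|m_0\|_{L^\infty})$. Inserting these bounds into (2.5) and letting $M\to\infty$ controls $\nabla f(m)$. Finally, $\|f(m_s)\|_{L^2}\lesssim1$ by (1.5). □

### 3.2 Itô's Formula for Tensor Powers

Write $\mathcal L[\mu]:=a[\mu]:\nabla^2+b[\mu]\cdot\nabla$, and define two matrix-valued measures on $\mathbb T^{2d}$:

$$\Gamma[\mu](dy,dz):=a[\mu](y)\,\mu(dy)\,\delta_y(dz),\qquad\widetilde\Gamma[\mu](dy,dz):=\psi(y-z)\,g(y)g(z)^t\,dy\,dz.$$

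In the second formula $\mu\in\mathcal P\cap L^2$ and $g:=f(\mu)\Sigma[\mu]$. Both measures have total variation $O(1)$. For $\widetilde\Gamma$ it is at most $\|\psi\|_{L^1}\|g\|_{L^2}^2\lesssim\|\eta\|_{L^1}$.

From now on, $(\mu_s,\Gamma_s)$ denotes either $(\rho_s,\Gamma[\rho_s])$ or $(m_s,\widetilde\Gamma[m_s])$. In both cases, (1.1), (1.2) and (1.7) give, for smooth $\varphi$ and $\chi$,

$$\begin{aligned}d\langle\varphi,\mu_s\rangle&=\langle\mathcal L[\mu_s]\varphi,\mu_s\rangle\,ds+dM^\varphi_s,\\d[M^\varphi,M^\chi]_s&=\frac2N\big\langle\nabla\varphi(y)\otimes\nabla\chi(z),\Gamma_s\big\rangle\,ds,\end{aligned}\tag{3.2}$$

where $M^\varphi$ and $M^\chi$ are continuous martingales.

Let $u$ be a smooth function of $x=(x_1,\dots,x_n)\in\mathbb T^{nd}$. A subscript $i$ on an operator means that it acts on $x_i$. Put

$$\mathcal H_u[\mu](y,z):=\sum_{i\ne j}\int(\nabla_i\otimes\nabla_ju)(x)\big|_{x_i=y,\,x_j=z}\;\mu^{\otimes n}(dx).$$

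**Proposition 3.2.** *For $u\in C^\infty([0,t]\times\mathbb T^{nd})$,*

$$\begin{aligned}\mathbf E\langle u_t,\mu_t^{\otimes n}\rangle=\langle u_0,\mu_0^{\otimes n}\rangle&+\mathbf E\int_0^t\Big\langle\partial_su_s+\sum_i\mathcal L_i[\mu_s]u_s,\ \mu_s^{\otimes n}\Big\rangle ds\\&+\frac1N\,\mathbf E\int_0^t\langle\mathcal H_{u_s}[\mu_s],\Gamma_s\rangle\,ds.\end{aligned}$$

**Proof.** For $u_s(x)=c(s)\prod_i\varphi_i(x_i)$, apply the product rule to the bounded semimartingales in (3.2) and take expectations. By linearity the identity holds for the partial sums of the Fourier series of $u$ in $x$. These converge uniformly together with their derivatives, so the identity passes to the limit. □

### 3.3 Comparison of the Covariances

**Lemma 3.3.** *For $\mu\in\mathcal P\cap H^1$ and $h\in C^2(\mathbb T^{2d},\mathbb R^{d\times d})$,*

$$\big|\langle h,\widetilde\Gamma[\mu]-\Gamma[\mu]\rangle\big|\lesssim\|h\|_{C^2}\big(\delta+L^{-2}\|f(\mu)\|_{H^1}^2\big).$$

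**Proof.** Set $Q(z):=\int h(y,y+z):g(y)g(y+z)^t\,dy$. By (1.7) and (1.5),

$$\langle h,\widetilde\Gamma[\mu]\rangle=\int_{\mathbb R^d}\eta(z)Q(z/L)\,dz,\qquad\langle h,\Gamma[\mu]\rangle=Q(0)+O(\delta\|h\|_{L^\infty}).$$

Differentiate $Q$ once, substitute $y\mapsto y-z$, and differentiate again. Each factor $g$ then carries at most one derivative. Hence $Q\in C^2$ and, by (2.1),

$$\|\nabla^2Q\|_{L^\infty}\lesssim\|h\|_{C^2}\|g\|_{H^1}^2\lesssim\|h\|_{C^2}\|f(\mu)\|_{H^1}^2.$$

Since $\eta$ is even and has integral one, Taylor's formula gives

$$\Big|\int\eta(z)Q(z/L)\,dz-Q(0)\Big|\lesssim L^{-2}\|\nabla^2Q\|_{L^\infty}.\qquad\square$$

## 4 Weak-Error Estimation

### 4.1 Regularity for the Auxiliary Kolmogorov Equation

We require four derivatives in total, counting those in space and those in the measure.

**Assumption 4.1.** *For $G\in\{\mathcal F,a,b\}$ and $0\le k\le4$, the derivative $D_\mu^kG$ exists and is jointly continuous, and*

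$$\sup_{\mu\in\mathcal P\cap L^1}\|D^k_\mu G[\mu]\|_{W^{4-k,\infty}}<\infty,\tag{4.1}$$

*where the norm is taken in all space variables.*

This follows from Assumption 4.1 of [DJP25]. That assumption asks for Lipschitz interior derivatives up to order four, which covers $k=3,4$. For $k\le2$ it also bounds $\delta^k\mathcal F/\delta\mu^k$, $\delta^kb/\delta\mu^k$ and $\delta^ka/\delta\mu^k$ in $W^{4,\infty}$, $W^{5,\infty}$ and $W^{6,\infty}$, respectively.

For a function $u$ on $\mathbb T^{nd}$, define

$$[u]_k:=\sum_{0\le|I|\le k}\|\partial_Iu\|_{L^\infty}.\tag{4.2}$$

Here $I$ runs over ordered tuples of the $nd$ scalar coordinates, and $|I|$ is the length of the tuple. For vectors and matrices we also sum over the entries. Leibniz's rule gives $[uv]_k\le2^k[u]_k[v]_k$. We write $\nu_x:=\frac1n\sum_i\delta_{x_i}$.

**Lemma 4.2.** *For each $n$ there are $C^\infty$ functions $F_n$, $b^j$, $\sigma^j$ and $a^j=\sigma^j(\sigma^j)^t$ on $\mathbb T^{nd}$, for $1\le j\le n$, such that*

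$$[F_n]_4+[b^j]_4+[a^j]_4+[\sigma^j]_4\lesssim1,\tag{4.3}$$

$$|F_n(x)-\mathcal F[\nu_x]|+|b^j(x)-b[\nu_x](x_j)|+|a^j(x)-a[\nu_x](x_j)|\le1/n.\tag{4.4}$$

**Proof.** Let $G\in\{\mathcal F,a,b\}$, where we regard $\mathcal F[\mu]$ as a constant function on $\mathbb T^d$. For a smooth even probability density $\kappa$, put $G^\kappa[\mu]:=\kappa*G[\kappa*\mu]$. Then

$$D^k_\mu G^\kappa[\mu]=\kappa^{\otimes(k+1)}*D_\mu^kG[\kappa*\mu].$$

So the bounds (4.1) hold for $G^\kappa$ on all of $\mathcal P$, uniformly in $\kappa$. All its space derivatives are jointly continuous and commute with $D_\mu$.

Let $U$ be $D^k_\mu G^\kappa$ or one of its space derivatives, with $k\le3$. By (1.4),

$$\nabla_i\big\{U[\nu_x](x_{i_0},\dots,x_{i_k})\big\}=\frac1nD_\mu U[\nu_x](x_{i_0},\dots,x_{i_k},x_i)+\sum_{l:\,i_l=i}\nabla_{y_l}U[\nu_x](x_{i_0},\dots,x_{i_k}).$$

The terms on the right have the same form as the one in braces, with one more derivative. As $i$ runs from $1$ to $n$, their coefficients add up to $n\cdot\frac1n+(k+1)\le5$. Four applications of this identity therefore show that $x\mapsto G^\kappa[\nu_x](x_j)$ is $C^4$, with $[\,\cdot\,]_4$ bounded uniformly in $n$, $j$ and $\kappa$.

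Mollify these functions on $\mathbb T^{nd}$, which does not increase $[\,\cdot\,]_4$, and call the results $F_n$, $a^j$ and $b^j$. Since $G$ is uniformly continuous on $\mathcal P\times\mathbb T^d$, (4.4) holds when both mollifiers are sufficiently concentrated.

Averaging preserves the bound $a^j\ge a_{\min}\mathrm{Id}$. Thus the $a^j$ take values in a fixed compact set of positive definite matrices, near which the square root is smooth. By the chain rule, $\sigma^j:=(a^j)^{1/2}$ satisfies $[\sigma^j]_4\lesssim(1+[a^j]_4)^4\lesssim1$. □

With independent Brownian motions $\bar W^j$, consider on $\mathbb R^{nd}$ the system

$$dY^j_t=b^j(Y_t)\,dt+\sqrt2\,\sigma^j(Y_t)\,d\bar W^j_t,\qquad Y_0=x,\tag{4.5}$$

and set $P_tu(x):=\mathbf Eu(Y_t(x))$. We use the classical facts about an SDE with smooth periodic coefficients, for fixed $n$ [Kun90, Chapter 4]. The solution is smooth in $x$. Its derivatives solve the differentiated equations and have moments of all orders, bounded in $x$ and $t\le T$. For $u\in C^\infty(\mathbb T^{nd})$, the function $P_tu(x)$ is smooth in $(t,x)$ and

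$$\partial_tP_tu=\sum_j\big(a^j:\nabla_j^2+b^j\cdot\nabla_j\big)P_tu.\tag{4.6}$$

**Proposition 4.3.** *For $k\le4$ and $t\le T$ we have $[P_tu]_k\lesssim[u]_k$, uniformly in $n$.*

**Proof.** The case $k=0$ is clear. Denote the scalar coordinates of $Y$ by $Y^{(q)}$, $1\le q\le nd$. For $p\ge2$, $\lambda\ge0$ and $1\le k\le4$, put

$$\|Z\|_{p,\lambda}:=\sup_{t\le T,\,x}e^{-\lambda t}\|Z_t(x)\|_{L^p(\Omega)},\qquad e_k(p,\lambda):=\max_q\sum_{|I|=k}\|\partial_IY^{(q)}\|_{p,\lambda}<\infty.$$

For smooth periodic $c$ and $|I|=k$, the chain rule reads

$$\partial_I\,c(Y)=\sum_{\{S_1,\dots,S_r\}}\ \sum_{q_1,\dots,q_r}(\partial_{q_1}\cdots\partial_{q_r}c)(Y)\prod_{l=1}^r\partial_{I|S_l}Y^{(q_l)}.$$

The first sum runs over the partitions of $\{1,\dots,k\}$, and $I|S$ is the subtuple of $I$ with positions in $S$. Apply Hölder's inequality and sum over $I$. This sum factorizes over the blocks $S_l$, so

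$$\sum_{|I|=k}\|\partial_I\,c(Y)\|_{p,\lambda}\le[c]_k\big(e_k(p,\lambda)+E_k(p)\big),\qquad E_k(p):=\sum_{\substack{\{S_1,\dots,S_r\}\\r\ge2}}\prod_{l=1}^re_{|S_l|}(4p,0).\tag{4.7}$$

For $\lambda\ge1$ and a scalar Brownian motion $\beta$, the Burkholder–Davis–Gundy and Minkowski inequalities give

$$\Big\|\int_0^\cdot Z_s\,ds\Big\|_{p,\lambda}+\Big\|\int_0^\cdot Z_s\,d\beta_s\Big\|_{p,\lambda}\le C_p\lambda^{-1/2}\|Z\|_{p,\lambda}.$$

The equation for $Y^{(q)}$ contains one drift term and $d$ stochastic integrals. Differentiating it and using (4.3) and (4.7), we obtain

$$e_k(p,\lambda)\le1+C'_p\lambda^{-1/2}\big(e_k(p,\lambda)+E_k(p)\big),$$

with $C'_p$ independent of $n$. Choose $\lambda\ge1$ with $C'_p\lambda^{-1/2}\le\frac12$. Then $e_k(p,0)\le e^{\lambda T}(2+E_k(p))$.

Now $E_1=0$, and $E_k$ involves only $e_1,\dots,e_{k-1}$. By induction on $k$, each $e_k(p,0)$ is bounded uniformly in $n$. The claim follows from (4.7) with $c=u$, $p=2$ and $\lambda=0$. □

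### 4.2 Proof of the Main Theorem

**Theorem 4.4.** *Let Assumptions 1.1, 2.1 and 4.1 hold. Let $\rho$ be the empirical measure of (1.1), and let $m$ solve (1.2) with the initial datum (3.1). Then, for all $t\in[0,T]$,*

$$|\mathbf E\mathcal F[\rho_t]-\mathbf E\mathcal F[m_t]|\lesssim\epsilon^2+\frac\delta N+\frac{\log(1/\epsilon)}{NL^2}.$$

*The constant does not depend on $N$, $\delta$, $L$, $\epsilon$ or the initial positions.*

**Proof.** Since $\mathcal F$ is bounded, we may assume $\epsilon\le\frac12$. For $u\in C^\infty(\mathbb T^{nd})$ set

$$\mathcal E_t(u):=\mathbf E\langle u,\rho_t^{\otimes n}\rangle-\mathbf E\langle u,m_t^{\otimes n}\rangle.$$

*Step 1: the sampling error.* For $\mu\in\mathcal P$ let

$$r_n(\mu):=\int\Big(|\mathcal F[\mu]-F_n(x)|+\max_j|a[\mu](x_j)-a^j(x)|+\max_j|b[\mu](x_j)-b^j(x)|\Big)\mu^{\otimes n}(dx).$$

These functions are uniformly bounded. By the law of large numbers, the empirical measure of independent samples from $\mu$ converges weakly to $\mu$ almost surely. So (4.4) and the uniform continuity of $\mathcal F,a,b$ give $r_n(\mu)\to0$ for every $\mu$. By dominated convergence, as $n\to\infty$ with all other parameters fixed,

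$$\bar r_n:=\int_0^T\big(\mathbf Er_n(\rho_s)+\mathbf Er_n(m_s)\big)ds\to0,\qquad\mathcal E_t(F_n)\to\mathbf E\mathcal F[\rho_t]-\mathbf E\mathcal F[m_t].\tag{4.8}$$

*Step 2: a first-order bound.* Apply Proposition 3.2 to $u_s=P_{t-s}u$. By (4.6) and Proposition 4.3, the first integrand there is $O([u]_2\,r_n(\mu_s))$. Hence, for both processes,

$$\mathbf E\langle u,\mu_t^{\otimes n}\rangle=\langle P_tu,\mu_0^{\otimes n}\rangle+\frac1N\,\mathbf E\int_0^t\langle\mathcal H_{P_{t-s}u}[\mu_s],\Gamma_s\rangle\,ds+O(\bar r_n[u]_2).\tag{4.9}$$

For every smooth $v$ and every $\mu\in\mathcal P$,

$$\|\mathcal H_v[\mu]\|_{L^\infty}\lesssim[v]_2,\qquad\|\mathcal H_v[\mu]\|_{C^2}\lesssim[v]_4,\qquad|\mathcal E_0(v)|\lesssim\epsilon^2[v]_2.\tag{4.10}$$

The first two bounds follow directly from (4.2). The third is Taylor's formula in

$$\mathcal E_0(v)=\iint\big(v(x)-v(x+\epsilon z)\big)\,\varrho^{\otimes n}(dz)\,\rho_0^{\otimes n}(dx),$$

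since the coordinates of $z$ are centred and bounded. As $\Gamma_s$ has total variation $O(1)$, (4.9) and Proposition 4.3 yield

$$|\mathcal E_t(u)|\lesssim(\epsilon^2+N^{-1}+\bar r_n)[u]_2\qquad\text{for all smooth }u\text{ and all }t\le T.\tag{4.11}$$

*Step 3: the Itô correction as a polynomial.* Let $x^{ij}$ be the point $x$ with $x_j$ overwritten by $x_i$, and define

$$Vv(x):=\sum_{i\ne j}a^i(x):(\nabla_i\otimes\nabla_jv)(x^{ij}).$$

If $a^i(x)$ is replaced by $a[\mu](x_i)$, the integral of this sum against $\mu^{\otimes n}$ is exactly $\langle\mathcal H_v[\mu],\Gamma[\mu]\rangle$. Therefore

$$\langle\mathcal H_v[\mu],\Gamma[\mu]\rangle=\langle Vv,\mu^{\otimes n}\rangle+O([v]_2\,r_n(\mu)).\tag{4.12}$$

Composition with $x\mapsto x^{ij}$ does not increase $[\,\cdot\,]_2$, because each partial derivative of the original function contributes to exactly one partial derivative of the composition. By Leibniz's rule and (4.3),

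$$[Vv]_2\lesssim\sum_{i\ne j}[\nabla_i\otimes\nabla_jv]_2\le[v]_4.\tag{4.13}$$

*Step 4: conclusion.* Put $u_s:=P_{t-s}F_n$. Then $[u_s]_4\lesssim1$ by (4.3) and Proposition 4.3. Subtracting the two instances of (4.9) and using (4.12), we find

$$\mathcal E_t(F_n)=\mathcal E_0(u_0)+\frac1N\int_0^t\mathcal E_s(Vu_s)\,ds+\frac1N\,\mathbf E\int_0^t\big\langle\mathcal H_{u_s}[m_s],\Gamma[m_s]-\widetilde\Gamma[m_s]\big\rangle ds+O(\bar r_n).$$

We bound the first term by (4.10), the second by (4.11) and (4.13), and the third by (4.10) and Lemmas 3.3 and 3.1. This gives

$$|\mathcal E_t(F_n)|\lesssim\epsilon^2+\frac1{N^2}+\frac1N\Big(\delta+\frac{1+\log(1/\epsilon)+\delta L^2}{L^2}\Big)+\bar r_n.$$

Since $\theta_0=1$, condition (2.3) implies $N^{-1}\lesssim\delta$. Also $1\lesssim\log(1/\epsilon)$. Letting $n\to\infty$ and using (4.8) proves the theorem. □

**Remark 4.5.** Take $\epsilon=N^{-1}$, $\delta=N^{-2/(d+2)}$ and $L=cN^{1/(d+2)}$. Since $\|\theta\|_{\ell^2}^2\lesssim1+L^d$, condition (2.3) holds for small $c>0$ and large $N$. The weak error is then $O(N^{-1-2/(d+2)}\log N)$.

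## A Construction of the Solution

We prove Proposition 2.3. Here constants may depend on $N,\delta,L,m_0$, and we abbreviate $\|\cdot\|_s:=\|\cdot\|_{H^s}$.

### A.1 Analytic Estimates

Let $\mathsf p$ be the metric projection of $H^{-1}$ onto the closure of the convex set $\mathcal P\cap L^2$. It is $1$-Lipschitz. Replace $b[u]$ and $\Sigma[u]$ by $b[\mathsf pu]$ and $\Sigma[\mathsf pu]$. The modified coefficients satisfy (2.2). They also satisfy (2.1) with $\sup_uK(u)<\infty$, because the bounds on $\mathcal P\cap L^2$ pass to its closure by (2.2).

Lemma 2.2 applies to both the original and the modified equation, and their coefficients agree on $\mathcal P\cap L^2$. So the two equations have the same solutions, and we work with the modified one.

Write $A(u):=\nabla\cdot J(u)$ and $B:=(B_l)_l$. The maps $A:L^2\to H^{-2}$ and $B:L^2\to H^{-1}$ are locally Lipschitz and have linear growth, as one sees from the form (1.2). Moreover,

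$$\|A(u)\|_{-1}+\|B(u)\|_0\lesssim\|u\|_1.\tag{A.1}$$

**Lemma A.1.** *For $u,v\in H^1$, $w:=u-v$ and $\Lambda:=(1+\|v\|_0)^2$,*

$$2\langle A(u)-A(v),w\rangle_{H^{-1}}+2\|B(u)-B(v)\|_{-1}^2\le-a_{\min}\|w\|_0^2+C\Lambda^2\|w\|_{-1}^2.$$

**Proof.** Let $\phi:=(1-\Delta)^{-1}w$, so that $\|\phi\|_2=\|w\|_0$ and $\|\phi\|_1=\|w\|_{-1}$. Decompose

$$A(u)-A(v)=\nabla\cdot(a[u]\nabla w)-\nabla\cdot(\tilde b[u]w)+\nabla^2:\big((a[u]-a[v])v\big)-\nabla\cdot\big((b[u]-b[v])v\big).$$

Tested with $\phi$, the last three terms are $O(\Lambda\|w\|_0\|w\|_{-1})$ by (2.1) and (2.2). In the first term, insert $w=\phi-\Delta\phi$ and integrate by parts:

$$\begin{aligned}-\int a[u]\nabla w\cdot\nabla\phi&=-\sum_{k=1}^d\int a[u]\nabla\partial_k\phi\cdot\nabla\partial_k\phi+O(\|\phi\|_2\|\phi\|_1)\\&\le-a_{\min}\|w\|_0^2+C\|w\|_0\|w\|_{-1}.\end{aligned}$$

For the noise, (1.6), (2.2) and (2.3) give

$$\|B(u)-B(v)\|_{-1}^2\le\frac{2\|\theta\|_{\ell^2}^2}N\big\|f(u)\Sigma[u]-f(v)\Sigma[v]\big\|_0^2\le\frac{a_{\min}}8\|w\|_0^2+C\Lambda^2\|w\|_{-1}^2.$$

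The claim follows by Young's inequality. □

### A.2 Proof of Proposition 2.3

For two solutions $u$ and $v$, apply Itô's formula to $\|u-v\|_{-1}^2$ and stop when either $L^2$ norm becomes large. Lemma A.1 and Grönwall's lemma give $u=v$.

For existence, let $\Pi_R$ be the projection onto the frequencies $|k|\le R$. The finite-dimensional equation

$$du^R=\Pi_RA(u^R)\,dt+\sum_l\Pi_RB_l(u^R)\cdot d\beta^l,\qquad u^R_0=\Pi_Rm_0,$$

has locally Lipschitz coefficients of linear growth, hence a global strong solution. By (2.4), the drift of $\|u^R\|_0^2$ is at most $-a_{\min}\|\nabla u^R\|_0^2+C\|u^R\|_0^2$. Grönwall's lemma and the maximal inequality for the supermartingale $e^{-Ct}\|u_t^R\|_0^2$ give, uniformly in $R$,

$$\mathbf E\int_0^T\|u^R_t\|_1^2\,dt\lesssim1,\qquad\mathbf P\Big(\sup_{t\le T}\|u^R_t\|_0\ge M\Big)\lesssim M^{-2}.\tag{A.2}$$

Let $R'>R$ and $w:=u^{R'}-u^R$. By (A.1),

$$\|(\Pi_{R'}-\Pi_R)A(u^R)\|_{-2}+\|(\Pi_{R'}-\Pi_R)B(u^R)\|_{-1}\lesssim R^{-1}\|u^R\|_1.$$

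Let $\tau$ be the first time at which $\|u^R\|_0\ge M$. Before $\tau$, Lemma A.1 bounds the drift of $\|w\|_{-1}^2$ by

$$-\tfrac12a_{\min}\|w\|_0^2+C_M\|w\|_{-1}^2+CR^{-2}\|u^R\|_1^2.$$

Since $\|w_0\|_{-1}\lesssim R^{-1}$, Grönwall's lemma gives $\mathbf E\int_0^{T\wedge\tau}\|w_t\|_0^2\,dt\le C_MR^{-2}$. Together with (A.2), this shows that $u^R$ converges in probability in $L^2([0,T],L^2)$ to a progressively measurable limit $m$. By Fatou's lemma, $\mathbf E\int_0^T\|m_t\|_1^2\,dt<\infty$.

By the continuity and linear growth of $A$ and $B$, we may pass to the limit in the equation in $H^{-2}$. For almost every $(t,\omega)$ we obtain

$$m_t=m_0+\int_0^tA(m_s)\,ds+\sum_l\int_0^tB_l(m_s)\cdot d\beta^l_s.$$

By (A.1), the processes $m$, $A(m)$ and $B(m)$ are square integrable on $\Omega\times[0,T]$ with values in $H^1$, $H^{-1}$ and $L^2$, respectively. Under these conditions, and since $m_0\in L^2$, the right-hand side is a continuous $L^2$-valued process [LR15, Theorem 4.2.5]. It is the required solution. □
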